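# Absorption of finite subuniverses in arbitrary idempotent algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barto and Kazda proved that a subuniverse $B$ of a finite idempotent algebra $\mathbf A$ is absorbing if and only if it is Jónsson absorbing and there is no $B$-blocker. We remove the assumption that $\mathbf A$ is finite. Only $B$ must be finite, and blockers are sought in the two-generated free algebra. For finite $\mathbf A$ this is equivalent to the original condition. We also bound the arity of the absorption term independently of the size and signature of $\mathbf A$. For infinite $B$ the characterization fails, and we determine exactly what remains true.

## 1. Known and new results

Throughout, $\mathbf A$ is an idempotent algebra of arbitrary cardinality and finitary signature, and $B$ is a nonempty subuniverse. We identify terms with their term operations. We write $[n]=\{1,\dots,n\}$, and $\langle X\rangle$ for the subuniverse generated by $X$.

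* $B$ **absorbs** $\mathbf A$ if there is an *absorption term*: a $k$-ary term $t$ with $t(B^{i-1}\times A\times B^{k-i})\subseteq B$ for all $i\in[k]$.
* $B$ **Jónsson absorbs** $\mathbf A$ if there is a *Jónsson chain* of some length $L\ge1$: ternary terms $J_1,\dots,J_L$ with $J_l(B,A,B)\subseteq B$ and
$$J_1(x,x,y)=x,\qquad J_l(x,y,y)=J_{l+1}(x,x,y),\qquad J_L(x,y,y)=y.$$
* For $C\subseteq D$ put $\operatorname{Cr}_n(C,D)=D^n\setminus(D\setminus C)^n$. The pair $(C,D)$ is a **$B$-blocker** if $D$ is a subuniverse meeting $B$, the set $C$ is nonempty and disjoint from $B$, and every $\operatorname{Cr}_n(C,D)$ is a subuniverse of $\mathbf A^n$.

### Previous results

**Theorem (Barto–Kazda [1]).** *If $A$ is finite, then $B$ absorbs $\mathbf A$ if and only if $B$ Jónsson absorbs $\mathbf A$ and $\mathbf A$ has no $B$-blocker.*

Barto and Bulín [2] showed that Jónsson absorption alone suffices in finite, finitely related algebras. Kazda and Zhuk [3] bounded the dimension of cube terms, and hence the arity of near unanimity terms, in finite algebras.

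For infinite algebras, the only counterpart I know concerns near unanimity, where all singletons absorb simultaneously. A variety has a near unanimity term if and only if it has Jónsson terms and a cube term [4, 5]. Kearnes and Szendrei [6], extending [7], proved that an idempotent variety has a cube term if and only if its two-generated free algebra has no cube term blocker. These results do not apply to an individual subuniverse.

I know of no extension of the Barto–Kazda theorem to infinite algebras. This account of the literature is from memory. The proofs below do not depend on any of these results.

### New results

Let $\mathbf F$ be the algebra of binary term operations $p(x,y)$ of $\mathbf A$. It is the two-generated free algebra in the variety generated by $\mathbf A$. It has the subuniverse
$$F_B=\{p\in F: p(A,B)\subseteq B\}.$$

Let $c$ be a term with variables $x_S$ for $\emptyset\ne S\subseteq[d]$. Define $c_i\in F$ by substituting $x$ for $x_S$ when $i\in S$, and $y$ otherwise. Call $c$ a **$B$-cube term of dimension $d$** if $c_1,\dots,c_d\in F_B$. An ordinary cube term is the case $c_1=\dots=c_d=y$.

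**Theorem 1.** *Let $\mathbf A$ be any idempotent algebra and $B$ a finite nonempty subuniverse. The following are equivalent.*

1. *$B$ absorbs $\mathbf A$.*
2. *$B$ Jónsson absorbs $\mathbf A$, and no power $\mathbf A^I$ has a $B^I$-blocker.*
3. *$B$ Jónsson absorbs $\mathbf A$, and $\mathbf F$ has no $F_B$-blocker.*
4. *$B$ Jónsson absorbs $\mathbf A$, and $\mathbf A$ has a $B$-cube term.*

*Given a Jónsson chain of length $L$ and a $B$-cube term of dimension $d$, there is an absorption term whose arity is bounded by an explicit function of $|B|$, $L$ and $d$ alone.*

For finite $A$ this gives the Barto–Kazda theorem (Section 7). To my knowledge, the arity bound is new even in that case.

Call $w$ a **weak absorption term** if $w(b,\dots,b,a,b,\dots,b)\in B$ for all $a\in A$, all $b\in B$ and all positions of $a$. The next theorem has no finiteness assumption.

**Theorem 2.** *For arbitrary $B$, each of conditions 2, 3 and 4 is equivalent to:*

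5. *$B$ Jónsson absorbs $\mathbf A$, and $\mathbf A$ has a weak absorption term.*

*The weak absorption term can be chosen of arity at most $(2d+6)^{2^{L-1}}$.*

Neither the finiteness of $B$ nor the passage from $\mathbf A$ to $\mathbf F$ can be dropped from Theorem 1.

**Theorem 3.**

*(a) There is an algebra with an infinite subuniverse that satisfies conditions 2–5 but does not absorb. For every $n\ge1$ there is also an absorbing example with $|B|=n$, $|A|=n+1$, $L=1$ and $d=3$ in which every absorption term has arity greater than $2^n$.*

*(b) There is a locally finite idempotent algebra $\mathbf A$ with two basic operations and a Jónsson absorbing singleton $B$ such that $\mathbf A$ has no $B$-blocker, yet $B$ does not absorb $\mathbf A$.*

The proof in [1] uses the finiteness of $A$ repeatedly, including in an induction on $|A|$. We instead construct the term in four steps. Section 3 adapts the maximality argument of [6], and Section 5 recasts the shortest-path argument from Section 3 of [1]. The main new arguments are in Sections 4 and 6. The idea of using Ramsey's theorem comes from [1].

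## 2. Preliminaries

In idempotent algebras, nonempty sets $X_i$ satisfy
$$\langle X_1\times\dots\times X_m\rangle=\langle X_1\rangle\times\dots\times\langle X_m\rangle. \tag{1}$$
To see this, generate one factor at a time while keeping the other coordinates fixed.

For a subuniverse $D'\subseteq D$ and a homomorphism $\rho$, we have
$$\operatorname{Cr}_n(C\cap D',D')=\operatorname{Cr}_n(C,D)\cap (D')^n,\qquad 
\operatorname{Cr}_n(\rho C,\rho D)=\rho\bigl(\operatorname{Cr}_n(C,D)\bigr). \tag{2}$$
So the property that all $\operatorname{Cr}_n$ are subuniverses passes to restrictions and homomorphic images.

Make $F$ a monoid by setting
$$(pq)(x,y)=p(q(x,y),y).$$
Its identity is $1:=x$, and $0:=y$ is a two-sided zero. The following facts are immediate.

* The map $p\mapsto pq$ is an endomorphism of $\mathbf F$, with image $Fq=\langle 0,q\rangle$. In particular, $F=\langle0,1\rangle$.
* Every subuniverse $G$ containing $0$ satisfies $FG\subseteq G$.
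* $F_B$ contains $0$ and is a two-sided ideal of the monoid.

## 3. Obtaining a $B$-cube term

**Proposition 4.** *If $\mathbf A$ has no $B$-cube term, then $\mathbf F$ has an $F_B$-blocker.*

*Proof.* Call $C\subseteq F$ *safe* if $\langle\operatorname{Cr}_n(C,F)\rangle\cap F_B^n=\emptyset$ for all $n\geq1$.

By (1), $\operatorname{Cr}_n(\{1\},F)$ lies in the subuniverse generated by the nonzero tuples of $\{0,1\}^n$. A term sending these tuples into $F_B^n$ is precisely a $B$-cube term. Hence $\{1\}$ is safe. Since terms are finitary, the union of a chain of safe sets is safe. By Zorn's lemma there is a maximal safe set $C\ni1$. Taking $n=1$ gives $C\cap F_B=\emptyset$.

Suppose $(C,F)$ is not an $F_B$-blocker. Then some $(e_1,\dots,e_m)\in\langle\operatorname{Cr}_m(C,F)\rangle$ has no entry in $C$. By maximality, for each $i$ there is $n_i\ge 1$ such that
$$X_i=\operatorname{Cr}_{n_i}(C\cup\{e_i\},F)$$
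generates a tuple in $F_B^{n_i}$. Put $n=\sum_i n_i$ and $R=\langle\operatorname{Cr}_n(C,F)\rangle$.

By idempotence, $R$ contains every tuple in which $e_1,\dots,e_m$ occur at $m$ distinct positions. A tuple in $X_1\times\dots\times X_m$ either has an entry in $C$, or has $e_i$ in its $i$-th block for every $i$. In both cases it lies in $R$. By (1), $R$ contains $\prod_i\langle X_i\rangle$, which meets $F_B^n$. This contradicts the safety of $C$. ∎

## 4. Obtaining a weak absorption term

In this section, fix a $B$-cube term $c$ of dimension $d$.

The *profile* of a $k$-ary term $t$ is the tuple $(t^1,\dots,t^k)\in F^k$, where $t^i=t(y,\dots,y,x,y,\dots,y)$ with $x$ in position $i$. We want a profile with all entries in $F_B$. We will work with profiles in which some entries are hidden, keeping count of the hidden entries.

A **filtration** is a sequence $\mathcal R_0\subseteq\mathcal R_1\subseteq\cdots$ of sets of finite tuples over $F$ with the following properties. The empty tuple $()$ is allowed.

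* **(R1)** Each $\mathcal R_n$ is closed under permuting entries and inserting an entry $0$. Its members of length $k\ge1$ form a possibly empty subuniverse of $\mathbf F^k$.
* **(R2)** If $(p,\bar r)\in\mathcal R_n$ and $\bar q\in\mathcal R_{n'}$, then $(p\bar q,\bar r)\in\mathcal R_{n+n'}$. Here $p\bar q=(pq_1,pq_2,\dots)$.
* **(R3)** If $(p,\bar r)\in\mathcal R_n$ and $p\in F_B$, then $\bar r\in\mathcal R_{n+1}$.

We describe (R2) as *substituting $\bar q$ into the entry $p$*. By (R1), rules (R2) and (R3) apply at any position.

**Lemma 5.** *Let $(\mathcal S_n)$ be an increasing sequence satisfying (R1) and (R2). Let $G\ni0$ be a subuniverse of $\mathbf F$, and put*
$$\mathcal S'_n=\{\bar p:(\bar p,\bar g)\in\mathcal S_n\text{ for some }\bar g\in G^n\}.$$
*If $(\mathcal S_n)$ satisfies (R3), or if $G=F_B$, then $(\mathcal S'_n)$ is a filtration.*

*Proof.* Appending $0$ to $\bar g$ shows that the sequence is increasing. Property (R1) holds because $G$ is a subuniverse.

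For (R2), suppose $(p,\bar r,\bar g)\in\mathcal S_n$ and $(\bar q,\bar g')\in\mathcal S_{n'}$, with $\bar g\in G^n$ and $\bar g'\in G^{n'}$. Then $(p\bar q,\bar r,\bar g,p\bar g')\in\mathcal S_{n+n'}$, and $p\bar g'\in G^{n'}$.

For (R3), suppose $(p,\bar r,\bar g)\in\mathcal S_n$ with $p\in F_B$ and $\bar g\in G^n$. Under the first hypothesis, use $(\bar r,\bar g,0)\in\mathcal S_{n+1}$. Under the second, use $(\bar r,\bar g,p)\in\mathcal S_{n+1}$. ∎

A **fence of length $L$** in a filtration consists of $u_1,\dots,u_L,v_1,\dots,v_L\in F$ such that $v_1=u_L=0$ and
$$(u_l,v_l)\in\mathcal R_1\quad(l\le L),\qquad (u_l,v_{l+1})\in\mathcal R_1\quad(l<L).$$
Define $N_1=3$ and $N_{L+1}=2N_L(N_L+d)$.

**Lemma 6.** *In every filtration with a fence of length $L$, the empty tuple belongs to $\mathcal R_{N_L}$.*

*Proof.* We use induction on $L$, for all filtrations simultaneously. If $L=1$, then $(0,0)\in\mathcal R_1$, and we apply (R3) twice.

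Let $L\ge2$, and put
$$N=N_{L-1},\quad r=u_{L-1},\quad s=v_L,\quad m=s^{N-1},\quad q=s^N,\quad G=Fmr.$$
Both $(r,s)$ and $(0,s)$ belong to $\mathcal R_1$.

*Step 1: $G^N\times\{q\}\subseteq\mathcal R_N$.*

For all $j\ge1$ and $\varepsilon\in\{0,1\}^j$, we have
$$(\varepsilon_1r,\ \varepsilon_2sr,\ \dots,\ \varepsilon_js^{j-1}r,\ s^j)\in\mathcal R_j.$$
This holds for $j=1$. For larger $j$, substitute the tuple corresponding to $(\varepsilon_2,\dots,\varepsilon_j)$ into the last entry of $(\varepsilon_1r,s)$.

Taking $j=N$ and using (1), we get
$$Fr\times Fsr\times\dots\times Fs^{N-1}r\times\{q\}\subseteq\mathcal R_N.$$
Each of the first $N$ factors contains $G$.

*Step 2: some $\bar g\in G^N$ belongs to $\mathcal R_{2N^2}$.*

By (R3), $(s)\in\mathcal R_2$, so (R2) gives $(m)\in\mathcal R_{2N-2}$. Consequently,
$$(u,v)\in\mathcal R_1\ \Longrightarrow\ (mu,mv)\in\mathcal R_{2N}. \tag{3}$$

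The sequence $\mathcal S_n=\mathcal R_{2Nn}$ is a filtration. Apply Lemma 5 to it and $G$, obtaining a filtration $(\mathcal S'_n)$. Every pair $(mu,mv)$ in (3) lies in $\mathcal S'_1$, with hidden entry $0$. Moreover, (3) and (R1) give $(0,mv_{L-1},mr)\in\mathcal R_{2N}$. Since $mr\in G$, this shows $(0,mv_{L-1})\in\mathcal S'_1$. Therefore
$$mu_1,\dots,mu_{L-2},0;\qquad mv_1,\dots,mv_{L-1}$$
is a fence of length $L-1$ in $(\mathcal S'_n)$. By induction $()\in\mathcal S'_N$, which is the assertion of Step 2.

*Step 3: applying the cube term.*

By Step 1, both $(\bar g,q)$ and $(0,\dots,0,q)$ lie in $\mathcal R_N$. We claim that for all $j\geq1$ and all nonzero $\varepsilon\in\{0,1\}^j$,
$$(\varepsilon_1\bar g,\ \varepsilon_2q\bar g,\ \dots,\ \varepsilon_jq^{j-1}\bar g)\in\mathcal R_{2N^2+(j-1)N}. \tag{4}$$
If $\varepsilon=(1,0,\dots,0)$, pad $\bar g$ with zeros. Otherwise $(\varepsilon_2,\dots,\varepsilon_j)$ is nonzero. By induction on $j$, we may substitute its tuple into the last entry of $(\varepsilon_1\bar g,q)$. This proves (4).

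Take $j=d$ and apply $c$ to the tuples (4), assigning to $x_S$ the tuple whose $\varepsilon$ is the indicator vector of $S$. Right multiplication is an endomorphism, so the result is
$$(c_1\bar g,\ c_2q\bar g,\ \dots,\ c_dq^{d-1}\bar g)\in\mathcal R_{2N^2+(d-1)N}.$$
All $dN$ entries lie in the ideal $F_B$. Deleting them by (R3) gives
$$()\in\mathcal R_{2N^2+(2d-1)N}\subseteq\mathcal R_{N_L}.\qquad∎$$

**Proposition 7.** *A Jónsson chain of length $L$ and a $B$-cube term of dimension $d$ yield a weak absorption term of arity $N_L\le(2d+6)^{2^{L-1}}$.*

*Proof.* For every $n$, let $\mathcal S_n$ be the set of all profiles. Property (R1) follows by permuting variables, adding dummy variables, and applying operations to terms of equal arity.

For (R2), let $t$ and $t'$ have profiles $(p,\bar r)$ and $\bar q$. Substitute $t'$, written in fresh variables, for the first variable of $t$. By idempotence, the resulting profile is $(p\bar q,\bar r)$.

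Lemma 5 with $G=F_B$ now gives a filtration $(\mathcal R_n)$. By its definition, $()\in\mathcal R_n$ means that there is an $n$-ary weak absorption term.

Put $u_l=J_l(x,y,y)$ and $v_l=J_l(y,y,x)$, so that $v_1=u_L=0$. The profile of $J_l$ is $(u_l,J_l(y,x,y),v_l)$, and its middle entry lies in $F_B$. For $l<L$, the binary term $J_l(x_1,x_2,x_2)=J_{l+1}(x_1,x_1,x_2)$ has profile $(u_l,v_{l+1})$. So these elements form a fence, and Lemma 6 applies.

The numerical bound follows from $2(N_{L+1}+d)\le\bigl(2(N_L+d)\bigr)^2$. ∎

## 5. Obtaining a two-sided term

For $b,b'\in B$, call $h$ a *$(b,b')$-term* if
$$h(b,\dots,b,a,b',\dots,b')\in B$$
for every $a\in A$ and every position of $a$, including the first and last. Call $h$ **two-sided** if it is a $(b,b')$-term for all $b,b'\in B$.

**Proposition 8.** *Suppose $B$ is finite and Jónsson absorbing, and $w$ is a $K$-ary weak absorption term. Then there is a two-sided term of some arity $\ell$ with $K\le \ell\le(K+1)|B|^{|B|^2}$.*

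*Proof.* We first construct, for fixed $b,b'\in B$, a $(b,b')$-term of arity between $K$ and $(K+1)|D|$, where $D=\langle b,b'\rangle$. We use induction on $|D|$. If $b=b'$, take $w$.

Otherwise, consider the digraph on $D$ with edge set
$$E=\{(g(b,b,b'),\,g(b,b',b')): g\text{ a ternary term with }g(B,A,B)\subseteq B\}.$$
The set $E$ is a subuniverse of $\mathbf D^2$. The third projection gives a loop at $b'$, and the Jónsson chain gives a directed walk from $b$ to $b'$.

Take a shortest such walk. Let $p\ge1$ be its length and $b''$ its second vertex. The vertices having a directed walk of length exactly $p-1$ to $b'$ form a subuniverse of $\mathbf D$. It contains $b''$ and $b'$, but not $b$. Hence $|\langle b'',b'\rangle|<|D|$, and by induction there is a $(b'',b')$-term $h'$ of arity $n\le(K+1)(|D|-1)$.

Let $g$ witness the edge $(b,b'')$, so that $g(b,b,b')=b$ and $g(b,b',b')=b''$. Define
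$$h(x_1,\dots,x_n,z,y_1,\dots,y_K)=h'(W_1,\dots,W_n),$$
where
$$W_i=w\bigl(g(x_i,z,y_1),\dots,g(x_i,z,y_K)\bigr).$$
Evaluate $h$ at $(b,\dots,b,a,b',\dots,b')$.

* If $a$ is at $x_i$, then $(W_1,\dots,W_n)=(b'',\dots,b'',g(a,b',b'),b',\dots,b')$.
* If $a$ is at $z$, then every $W_i$ equals $g(b,a,b')\in B$.
* If $a$ is at $y_j$, then every $W_i$ equals $w(b,\dots,b,g(b,b,a),b,\dots,b)\in B$.

In each case the value of $h$ lies in $B$. This completes the induction.

Now apply this result to $\mathbf A^{B\times B}$ and its finite subuniverse $B^{B\times B}$. The same Jónsson chain and the same $w$ work there. As the two distinguished elements, take the two projections $B\times B\to B$. Reading the conclusion coordinatewise shows that the resulting term is two-sided for $B$. ∎

## 6. Obtaining an absorption term

Let $\operatorname{Ram}(\ell;q)$ be the least $k$ such that every colouring of the pairs from $[k]$ with $q$ colours has a monochromatic $\ell$-element subset. It exists by Ramsey's theorem.

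**Proposition 9.** *If $B$ is finite and there is a two-sided term $h$ of arity $\ell\ge2$, then there is an absorption term of arity*
$$k=\operatorname{Ram}\Bigl(\ell;\ |B|^{\,1+|B|^{\ell|B|^2}}\Bigr).$$

*Proof.* Let $T$ be the finite set of functions $[\ell]\times B\times B\to B$. Define the *type* $\tau(a)\in T$ of an element $a\in A$ by
$$\tau(a)(i,b,b')=h(b,\dots,b,a,b',\dots,b'),\qquad a\text{ in position }i.$$

Let $\mathbf M$ be the algebra of $k$-ary term operations, with projections $x_1,\dots,x_k$. Put
$$X_u=B^{u-1}\times A\times B^{k-u},\qquad X_{>u}=\bigcup_{v>u}X_v.$$
Suppose for a contradiction that no member of $M$ maps $X_{>0}$ into $B$.

For $u=1,\dots,k$, we will choose $r_u\in M$ and sets $Z_u,Y_u\subseteq X_u$ with $Y_u\neq\emptyset$. Given these, let $H_u$ consist of all $t\in M$ such that

* $t(Z_u)\subseteq B$, and
* there is a function $\varphi:T\to B$ with $t(\bar a)=\varphi\bigl(\tau(r_u(\bar a))\bigr)$ for all $\bar a\in Y_u$.

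Since $B$ is a subuniverse, $H_u$ is a subuniverse of $\mathbf M$. Its members map $Z_u\cup Y_u$ into $B$. It contains every term that maps $X_u$ into $B$ and is constant on $Y_u$.

Our choices will satisfy:

* **(a)** $r_u\in\bigcap_{v<u}H_v$, and $r_u(Z_u\cup X_{>u})\subseteq B$.
* **(b)** Each of $r_1,\dots,r_{u-1},x_{u+1},\dots,x_k$ maps $X_u$ into $B$ and is constant on $Y_u$. In particular, each lies in $H_u$.
* **(c)** No member of $\bigcap_{v\le u}H_v$ maps $X_{>u}$ into $B$.

An empty intersection means $M$, so (c) holds for $u=0$ by assumption.

*Construction at stage $u$.* The terms listed in (b) map $X_u$ into $B$. This is clear for the projections, and follows from (a) at earlier stages for the $r_v$. Partition $X_u$ according to the values of these terms. Since $B$ is finite, there are finitely many nonempty classes $P_1,\dots,P_e$.

Let $j\in\{0,\dots,e\}$ be largest such that some member of $\bigcap_{v<u}H_v$ maps
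$$P_1\cup\dots\cup P_j\cup X_{>u}$$
into $B$. The value $j=0$ qualifies, because $x_u\in\bigcap_{v<u}H_v$ by (b) at earlier stages. We have $j<e$ by (c) at stage $u-1$.

Let $r_u$ be a term witnessing this $j$, and put
$$Z_u=P_1\cup\dots\cup P_j,\qquad Y_u=P_{j+1}.$$
Then (a) and (b) hold by construction, and (c) holds by the maximality of $j$.

After stage $k$, since $X_{>k}=\emptyset$, we have
$$H_1\cap\dots\cap H_k=\emptyset,\qquad\text{and}\qquad r_v\in H_u\ \text{ whenever }u\ne v. \tag{5}$$

*The contradiction.* Colour each pair $u<v$ by $(\beta,\varphi)\in B\times B^T$, where $\beta$ is the constant value of $r_u$ on $Y_v$, and $\varphi$ is a chosen witness for $r_v\in H_u$. By the choice of $k$, there are $u_1<\dots<u_\ell$ all of whose pairs have the same colour $(\beta,\varphi)$. Put
$$t=h(r_{u_1},\dots,r_{u_\ell}).$$

If $u\notin\{u_1,\dots,u_\ell\}$, then $t\in H_u$, because $H_u$ is a subuniverse containing every $r_{u_j}$.

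Suppose $u=u_i$. Every $r_{u_j}$, including $r_u$ itself, maps $Z_u$ into $B$. Hence so does $t$. For $\bar a\in Y_u$, write $a=r_u(\bar a)$ and $\sigma=\tau(a)$. Then
$$t(\bar a)=h\bigl(\beta,\dots,\beta,a,\varphi(\sigma),\dots,\varphi(\sigma)\bigr)=\sigma\bigl(i,\beta,\varphi(\sigma)\bigr).$$
This is an element of $B$ that depends only on $\sigma$. So $t\in H_u$ in this case too.

Thus $t$ lies in every $H_u$, contradicting (5). ∎

## 7. The main theorems and their consequences

**Proof of Theorem 2.**

(2 ⇒ 3). Restriction to $A\times B$ is a homomorphism $\rho:\mathbf F\to\mathbf A^{A\times B}$, and $\rho^{-1}(B^{A\times B})=F_B$. By (2), it sends an $F_B$-blocker to a $B^{A\times B}$-blocker.

(3 ⇒ 4). This is Proposition 4.

(4 ⇒ 5). This is Proposition 7, which also gives the arity bound.

(5 ⇒ 2). Let $w$ be a $K$-ary weak absorption term, and suppose $(C,D)$ is a $B^I$-blocker. Choose $a\in C$ and $b\in D\cap B^I$. The $K$ tuples $(b,\dots,b,a,b,\dots,b)$ lie in $\operatorname{Cr}_K(C,D)$. Applying $w$ to them gives a tuple with all entries in $B^I$, and hence with no entry in $C$. This is a contradiction. ∎

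**Proof of Theorem 1.** By Theorem 2, it suffices to show that conditions 1 and 5 are equivalent.

A $k$-ary absorption term $t$ is a weak absorption term. It also gives the Jónsson chain
$$J_l(x,y,z)=t(z,\dots,z,y,x,\dots,x),\qquad y\text{ in position }l\in[k].$$
Conversely, condition 5 implies condition 1 by Propositions 8 and 9.

Combining Propositions 7–9 bounds the arity by
$$\operatorname{Ram}\Bigl(\ell;\ |B|^{\,1+|B|^{\ell|B|^2}}\Bigr),\qquad\text{where }\ \ell=\bigl((2d+6)^{2^{L-1}}+1\bigr)|B|^{|B|^2}.\qquad∎$$

I do not claim that this bound is close to optimal.

**Recovering the Barto–Kazda theorem.** Let $A$ be finite. Condition 2 excludes $B$-blockers of $\mathbf A$. It remains to check that an $F_B$-blocker of $\mathbf F$ yields a $B$-blocker of $\mathbf A$.

As above, it yields a $B^I$-blocker $(C,D)$ for the finite set $I=A\times B$. Choose a maximal $U\subseteq I$ such that $C$ meets
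$$D'=\{a\in D:a_i\in B\text{ for all }i\in U\}.$$
Since $C\cap B^I=\emptyset$, there is $j\in I\setminus U$. By maximality, the projection $\pi_j(C\cap D')$ is disjoint from $B$. The projection $\pi_j(D')$ meets $B$, because $D'\supseteq D\cap B^I$. By (2), these two projections form a $B$-blocker of $\mathbf A$.

**Recovering the near unanimity theorem.** Take $\mathbf A$ to be the free algebra on $x,y$ in an idempotent variety, and $B=\{y\}$. Absorption terms are then near unanimity terms, $B$-cube terms are cube terms, and Jónsson chains are directed Jónsson terms. Directed Jónsson terms exist exactly when Jónsson terms do [8]. So Theorem 1 also contains the characterization of near unanimity obtained from [4–6].

**Corollary 10.** *In any algebra with a cube term, for example a Maltsev or near unanimity term, every finite Jónsson absorbing subuniverse is absorbing. The algebra need not be finite or idempotent.*

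*Proof.* Cube terms and the terms of a Jónsson chain are idempotent. Apply Theorem 1 to the reduct consisting of all idempotent term operations. ∎

## 8. Sharpness: proof of Theorem 3

### Part (a)

On $A=\{0,1,2,\dots\}\cup\{\infty\}$, define
$$\mu(x,y,z)=\begin{cases}z&\text{if }y=z\text{ or }x<\min(y,z),\\ x&\text{otherwise.}\end{cases}$$
This is a majority operation whose value always lies in $\{x,z\}$. So every nonempty subset $B$ is a subuniverse. For every such $B$, the operation $\mu$ is a Jónsson chain of length 1 and a weak absorption term, and $\mu(x_{\{1\}},x_{\{2\}},x_{\{3\}})$ is a $B$-cube term of dimension 3.

Let $B_n=\{0,\dots,n-1\}$ and $A_n=B_n\cup\{\infty\}$. By Theorem 1, $B_n$ absorbs $\mathbf A_n$.

For distinct words $\sigma,\eta\in\{0,1\}^n$, let $r_\sigma(\eta)$ be the length of their longest common prefix. Put $r_\sigma(\sigma)=\infty$. We claim that the $2^n$ tuples $r_\sigma$ form a subuniverse $R$ of $\mathbf A_n^{\{0,1\}^n}$.

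Since $\mu$ is a majority operation, it suffices to consider three distinct words $\sigma_1,\sigma_2,\sigma_3$. Let $p$ be the length of their longest common prefix. At position $p+1$, exactly one of them, the *odd word*, differs from the other two. At every coordinate $\eta$, one of the following holds:

* the three values $r_{\sigma_i}(\eta)$ are equal;
* the odd word has value greater than $p$, and the other two have value $p$;
* the odd word has value $p$, and the other two have values greater than $p$.

Checking these cases shows that $\mu(r_{\sigma_1},r_{\sigma_2},r_{\sigma_3})$ equals $r_{\sigma_3}$ if $\sigma_1$ is the odd word, and equals $r_{\sigma_1}$ otherwise. This proves the claim.

At each coordinate, exactly one $r_\sigma$ has value $\infty$. An absorption term of arity $2^n$, applied to all the $r_\sigma$, would give a member of $R$ with no entry $\infty$. There is no such member. Smaller arities are excluded by adding dummy variables.

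Finally, an absorption term for $A\setminus\{\infty\}$ in $\mathbf A$ would restrict to one for $B_n$ in $\mathbf A_n$ for every $n$. So this infinite subuniverse does not absorb, although it satisfies conditions 2–5.

### Part (b)

Let $A=\{0,1,2,\dots\}$ and $B=\{0\}$, with basic operations
$$g(x,y,z)=\max(x,\min(y,z)),$$
$$f(x,y)=\begin{cases}\max(x,y)-1&\text{if exactly one of }x,y\text{ is }0,\\ \max(x,y)&\text{otherwise.}\end{cases}$$
This algebra is idempotent. It is locally finite because each $\{0,\dots,n\}$ is a subuniverse. The terms $g(x,y,z)$ and $g(z,y,x)$ form a Jónsson chain for $B$.

Suppose $(C,D)$ is a $B$-blocker, and let $a=\min C\ge1$. Applying $f$ to $(a,0),(0,a)\in\operatorname{Cr}_2(C,D)$ gives $(a-1,a-1)$, which has no entry in $C$. So there is no $B$-blocker.

To see that $B$ does not absorb, put $\omega(0)=0$ and $\omega(i)=2^i$ for $i\ge1$. For $k\geq1$, let
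$$R_k=\Bigl\{\bar x\in A^k:\sum_i\omega(x_i)\ge2^k\Bigr\}.$$
The operation $g$ preserves $R_k$, because $g(x,y,z)\ge x$.

For $f$, note that $2^{f(x,y)}\ge(\omega(x)+\omega(y))/2$. Let $\bar z=f(\bar x,\bar y)$ with $\bar x,\bar y\in R_k$. Put $\Sigma=\sum_i\omega(z_i)$, and let $j$ be the number of zero entries of $\bar z$. Then
$$\Sigma+j=\sum_i2^{z_i}\ge2^k.$$
If $\Sigma<2^k$, then $2^k-1=\Sigma+j'$ for some $0\le j'<j$. This writes $2^k-1$ as a sum of at most $k-1$ powers of two, which is impossible because its binary expansion has $k$ ones. Hence $\bar z\in R_k$.

So $R_k$ is a subuniverse. It contains all $k$ tuples $(0,\dots,0,k,0,\dots,0)$, but not the zero tuple. Therefore there is no $k$-ary absorption term for any $k$. ∎

## References

1. L. Barto, A. Kazda, *Deciding absorption*, Internat. J. Algebra Comput. (2016).
2. L. Barto, J. Bulín, *Deciding absorption in relational structures*, Algebra Universalis (2017).
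3. A. Kazda, D. Zhuk, *Existence of cube terms in finite algebras*, Algebra Universalis (2021).
4. J. Berman, P. Idziak, P. Marković, R. McKenzie, M. Valeriote, R. Willard, *Varieties with few subalgebras of powers*, Trans. Amer. Math. Soc. (2010).
5. P. Marković, R. McKenzie, *Few subpowers, congruence distributivity and near-unanimity terms*, Algebra Universalis (2008).
6. K. Kearnes, Á. Szendrei, *Cube term blockers without finiteness*, Algebra Universalis (2017).
7. P. Marković, M. Maróti, R. McKenzie, *Finitely related clones and algebras with cube terms*, Order (2012).
8. A. Kazda, M. Kozik, R. McKenzie, M. Moore, *Absorption and directed Jónsson terms*, in *Don Pigozzi on Abstract Algebraic Logic, Universal Algebra, and Computer Science*, Springer (2018).
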